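\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\begin{center}
{\Large\bf Holomorphic Anomalies and the Vacuum\\ Beyond Perturbation Theory}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

Poppitz and Randall argued that, in perturbation theory, infrared singular contributions to the superpotential neither move a supersymmetric vacuum nor restore broken supersymmetry. We prove nonperturbative versions of both statements for four-dimensional Wess-Zumino models with a supersymmetric ultraviolet cutoff, at any coupling and with any mixture of massive and massless fields. For a polynomial superpotential, every supersymmetric vacuum of the infinite volume theory is a critical point. With canonical kinetic terms the converse also holds. For a renormalizable superpotential we obtain a lower bound on the vacuum energy density which is uniform in the volume, allows flat directions, and approaches the tree level value of the canonical theory at weak coupling.

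\bigskip

The nonrenormalization theorem \cite{GRS} confines radiative corrections to integrals over the whole of superspace. In the Wilsonian action this leaves the superpotential $W$ untouched \cite{Wilsonian}. The one-particle-irreducible (1PI) action of a theory with massless fields is more delicate, because a $D$-term with a pole is equivalent to an $F$-term:
\beq
\label{anomaly}
\int d^4\theta\,\frac{D^2}{\Box}\,g(\Phi)\ \sim\ \int d^2\theta\,g(\Phi)\,.
\eeq
Such holomorphic anomalies do occur, beginning at two loops \cite{twoloop}. If they entered the equations for the vacuum, the condition $W'=0$ would become $W'+g'=0$. A supersymmetric vacuum could then move, and supersymmetry broken at tree level could be restored \cite{DJJ}.

Poppitz and Randall \cite{PR} argued that this happens at no order of perturbation theory. For graphs with massless internal lines they showed, by power counting, that the expectation values needed for $g'\neq0$ also remove the pole. They describe their extension to massive lines as nonrigorous, and they assume that no field runs away along a flat direction. They also observe that the Witten index \cite{Witten} cannot settle the matter, since a vanishing index is compatible with restoration at infinite volume.

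The anomaly has since been analyzed algebraically \cite{FK} and computed at three loops \cite{threeloop}. The renormalization group proofs of nonrenormalization \cite{ERG} concern the Wilsonian action. Outside perturbation theory, the familiar argument is the factorization of chiral correlators \cite{chiral}, which gives $W'(\av{\Phi})=\av{W'(\Phi)}=0$. It presupposes a supersymmetric infinite volume vacuum with finite correlators that cluster. It gives no bound on the energy, and it does not exclude restoration far out along a flat direction. With canonical kinetic terms, a supersymmetry breaking minimum always lies on such a direction \cite{flat}. The rigorous infinite volume results known to us concern two dimensions, where there are a cluster expansion \cite{JW} and lattice energy bounds \cite{Beccaria}, and fermion chains \cite{chains}.

In this letter we answer the four-dimensional question without expanding in the couplings and without assuming clustering. We first define the theory and state the results.

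We consider $N$ chiral superfields with a polynomial superpotential $W$ and a smooth K\"ahler potential $K$ whose metric obeys
\beq
\kappa^{-1}\le K_{i\bar\jmath}\le 1\,.
\eeq
The canonical case is $\kappa=1$.\footnote{Near a given point, any K\"ahler metric can be brought into this class by rescaling the fields and switching off its higher order terms outside a small ball.} We work in a periodic box of side $L$ and volume $V$, and keep the Fourier modes with $|{\bf p}|\le\Lambda$. Truncating the modes preserves supersymmetry \cite{modes}. We hold $\Lambda$ fixed as $L\to\infty$, so that no infrared cutoff survives.

The scalar field $\phi(x)$ now ranges over a finite dimensional complex vector space $M$, with the $L^2$ norm $\|\cdot\|$ of the box. Let $z^I$ be its coefficients in an orthonormal basis of plane waves, and put
\[
\cW=\int d^3x\,W\,,\qquad G_{I\bar J}=\partial_I\partial_{\bar J}\int d^3x\,K\,.
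\]
As usual \cite{Witten}, wave functions are differential forms on $M$. The fermions are $\bar\psi^{\bar I}_1=d\bar z^I\wedge$, $\psi^{I2}=dz^I\wedge$ and their adjoints, with $\psi^{I\alpha}=(\bar\psi^{\bar I}_\alpha)^\dagger$. If $\bar\psi_{I\alpha}=G_{I\bar J}\bar\psi^{\bar J}_\alpha$, then $\{\psi^{I\alpha},\bar\psi_{J\beta}\}=\delta^I_J\delta^\alpha_\beta$. The supercharges and Hamiltonian are
\beq
\label{Q}
\begin{split}
\bar Q_\alpha&=\bar\psi^{\bar J}_\alpha{\cal D}_{\bar J}
+\epsilon_{\alpha\beta}\,\psi^{I\beta}\partial_I\cW
-i(\sigma_j)_\alpha{}^\beta\,\bar\psi_{I\beta}\,(\partial_j\phi)^I\,,\\
H&=\tfrac12\sum_\alpha\{\bar Q_\alpha,\bar Q_\alpha^\dagger\}\,.
\end{split}
\eeq
Here ${\cal D}$ is the Levi-Civita derivative of $G$, the index $j$ labels the spatial directions, and $\epsilon_{12}=\epsilon^{12}=1$.

By a state we mean a normalized, smooth, compactly supported form $\Psi$, mixed uniformly with its spatial translates. Its energy density is $\E=\av{H}/V$. The vacuum energy density $\E_L$ is the infimum of $\E$ over states.

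A vacuum is located by the long wavelength part of the field. Fix a smooth even function $0\le\hat k_0({\bf p})\le1$, supported in the unit ball, with $\hat k_0(0)=1$. Let $k$ have Fourier transform $\hat k_0({\bf p}/\mu)$, where $1/L\le\mu\le\Lambda$, and define the block field
\beq
b(x)=(k*\phi)(x)\,,\qquad b=b(0)\,.
\eeq
We call $a\in{\mathbb C}^N$ a {\it supersymmetric vacuum} if there is a sequence of states with $L\to\infty$ and $\E\to0$ such that
\[
\lim_{\mu\to0}\ \limsup_{L\to\infty}\ {\rm Prob}\,(|b-a|>\varepsilon)=0
\qquad\hbox{for every }\varepsilon>0\,.
\]
Our results are the following.

\medskip\noindent{\bf (A)} {\it Let $W$ have degree at most three, with $|W'''(v,w)|\le\lambda|v||w|$ for some $\lambda>0$. Suppose that $|W'|\ge\delta$ everywhere, where $0<\delta\le\Lambda^2$. Then for all sufficiently large $L$,
\beq
\label{A}
\E_L\ \ge\ \frac{\delta^2}{Z}\,,\qquad
Z=1+C_1\left(\lambda^{2/3}+\lambda^2\log\frac{(2+\lambda)\Lambda^2}{\delta}\right).
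\eeq
The constant $C_1$ depends only on $N$ and $\kappa$.}

\medskip\noindent{\bf (B)} {\it Let $W$ have degree at most $d$, where $d\ge2$, and let $\rho\ge0$ be smooth and compactly supported on ${\mathbb C}^N$. Then in every state
\beq
\label{B}
\av{\rho(b)\,|W'(b)|^2}\ \le\ C\mu^{3/2}+C_\mu\,\E^{1/(2d+2)}\,.
\eeq
The constants are independent of $L$ and of the state, and $C$ is independent of $\mu$.}

\medskip\noindent{\bf (C)} {\it Let $K$ be canonical. For every $a\in{\mathbb C}^N$ there are states, one for each large $L$, with
\beq
\label{C}
\av{\phi}=a\,,\qquad \av{|b-a|^2}\le C(\mu^2+V^{-1})\,,\qquad
\lim_{L\to\infty}\E=|W'(a)|^2\,.
\eeq}

Taking $\E\to0$ and then $\mu\to0$ in (B), we see that every supersymmetric vacuum satisfies $W'(a)=0$. For canonical $K$, (C) gives the converse. We may apply both statements to $W-J\cdot\Phi$. The source which holds a supersymmetric vacuum at $a$ is then exactly $J=W'(a)$, which is the nonperturbative form of the assertion $g'=0$.

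For a renormalizable model with canonical $K$, (A) and (C) show that supersymmetry is broken at infinite volume if and only if $\inf|W'|>0$. If $\delta=\inf|W'|$ lies in $(0,\Lambda^2]$, they give
\beq
\frac{\delta^2}{Z}\ \le\ \liminf_{L\to\infty}\E_L\ \le\ \limsup_{L\to\infty}\E_L\ \le\ \delta^2\,.
\eeq
This covers the O'Raifeartaigh model, with its massless multiplet and flat direction, at every coupling.

The idea of the proof can be seen in the model $W=\lambda\Phi^3/6-J\Phi$, where
\[
k*W'(\phi)=W'(b)+\tfrac12\lambda\,(k*\phi^2-b^2)\,.
\]
The left side is a $\bar Q$-variation, so an anomaly could only come from the last term. That term is holomorphic and vanishes for constant fields, so it too is a $\bar Q$-variation. This is the observation behind chiral factorization \cite{chiral}. The expectation value of a $\bar Q$-variation is controlled by the energy through the Schwarz inequality, as in refs.~\cite{BO,chains}. Our new step is to multiply by a nonholomorphic function of $b$, which selects a region of field space. The variation of this function is small, because $b$ is an average over a large region. We now make this quantitative. Until further notice, $C$ denotes constants depending only on $N$ and $\kappa$, with $k_0$ fixed once and for all.

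On a K\"ahler manifold ${\cal D}_{\bar J}$ commutes with $\psi^{I\alpha}$ and $\bar\psi_{I\alpha}$. It follows from (\ref{Q}) that
\[
\{\bar Q_\alpha,\bar\psi_{I\beta}\}=\epsilon_{\alpha\beta}\,\partial_I\cW\,,\qquad
\{\bar Q_\alpha,\psi^{I\beta}\}=\delta_\alpha^\beta\,G^{I\bar J}{\cal D}_{\bar J}
-i(\sigma_j)_\alpha{}^\beta(\partial_j\phi)^I\,.
\]
Also, $[\bar Q_\alpha,c]=\bar\psi_\alpha^{\bar J}\partial_{\bar J}c$ for any function $c$ on $M$.

Write $(f,h)=\int d^3x\,f\cdot h$ over the box, with no complex conjugation. Let $X$ and $Y_j$ be smooth maps from $M$ to $M$. Denote by $\|\db X\|_1$ the trace norm, that is, the sum of the singular values, of the matrix $\partial_{\bar J}X^I$. We claim that in every state
\beq
\label{ward}
\begin{split}
\Big|\Big\langle (X,W'(\phi))+\sum_j(Y_j,\partial_j\phi)\Big\rangle\Big|
\ \le\ & C\Big\langle\|\db X\|_1+\sum_j\|\db Y_j\|_1\Big\rangle\\
&+(\E V)^{1/2}\Big\langle\|X\|^2+\kappa\sum_j\|Y_j\|^2\Big\rangle^{1/2}.
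\end{split}
\eeq
To prove this, define $Y_{jI}$ by $Y_{jI}v^I=(Y_j,v)$, and consider
\[
O^\alpha=\tfrac12\,\epsilon^{\alpha\beta}X^I\bar\psi_{I\beta}
+\tfrac i2\,(\sigma_j)_\beta{}^\alpha\,Y_{jI}\,\psi^{I\beta}\,.
\]
The term with ${\cal D}$ drops out of $\sum_\alpha\{\bar Q_\alpha,O^\alpha\}$, because $\sigma_j$ is traceless. What remains is the quantity averaged on the left of (\ref{ward}), plus fermion bilinears with coefficient matrices $\db X$ and $\db Y_j$. Each fermion mode has norm at most $\sqrt\kappa$. By the singular value decomposition, the bilinears are therefore bounded by $C$ times the trace norms. The Schwarz inequality gives
\[
\Big|\sum_\alpha\av{\{\bar Q_\alpha,O^\alpha\}}\Big|^2
\le 2\E V\sum_\alpha\av{\{O^\alpha,O^{\alpha\dagger}\}}.
\]
Finally, $\sum_\alpha\{O^\alpha,O^{\alpha\dagger}\}\le\frac12(\|X\|^2+\kappa\sum_j\|Y_j\|^2)$, since the cross terms are anticommutators of two $\psi$'s or of two $\bar\psi$'s. This proves (\ref{ward}). The fermions have now disappeared, and we are left with an inequality for the probability distribution of $\phi$.

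We will need three consequences. The first bounds gradients. Let $\phi_{\le q}$ contain the modes with $|{\bf p}|\le q$, and take $X=0$ and $Y_j=\overline{\partial_j\phi_{\le q}}$. At most $CVq^3$ of these modes have ${\bf p}\neq0$, so $\|\db Y_j\|_1\le CVq^4$. Thus $y=\av{|\nabla\phi_{\le q}(0)|^2}$ obeys $y\le Cq^4+C(\E y)^{1/2}$, and
\beq
\label{grad}
\av{|\nabla\phi_{\le q}(0)|^2}\le C(q^4+\E)\,.
\eeq

The second is a local form of (\ref{ward}). Let $c$ be a smooth function on $M$ with values in ${\mathbb C}^N$, and let $\|\db c\|$ be the length of its antiholomorphic gradient. Then
\begin{align}
\label{locW}
\big|\av{c\cdot(k*W'(\phi))(0)}\big|&\le C\mu^{3/2}\av{\|\db c\|}+\big(\E\av{|c|^2}\big)^{1/2},\\
\label{locD}
\big|\av{c\cdot(\phi(y)-\phi(y'))}\big|&\le C\Lambda^{1/2}\av{\|\db c\|}+C|y-y'|\big(\E\av{|c|^2}\big)^{1/2}.
\end{align}
To see this, let $c(x)$ be $c$ evaluated on the translated field $\phi(\cdot+x)$. For (\ref{locW}), take $X=k*c$ and $Y_j=0$. The matrix $\db X$ is an integral over $x$ of the matrices $k(\cdot-x)\otimes\db c(x)$, which have rank at most $N$. The periodized kernel has $\|k\|\le C\mu^{3/2}$, and $\|X\|^2\le\int|c(x)|^2$ because $|\hat k|\le1$. Dividing (\ref{ward}) by $V$ gives (\ref{locW}).

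For (\ref{locD}), write $\phi(y)-\phi(y')=\sum_j\int h_j\,\partial_j\phi$. We can choose $\hat h_j$ supported in $0<|{\bf p}|\le\Lambda$ and bounded by $|e^{i{\bf p}y}-e^{i{\bf p}y'}|/|{\bf p}|$. Then $|\hat h_j|\le|y-y'|$, while
\[
\|h_j\|^2\le \frac4V\sum_{0<|{\bf p}|\le\Lambda}|{\bf p}|^{-2}\le C\Lambda\,.
\]
Taking $X=0$ and $Y_j=\int d^3x\,c(x)h_j(\cdot-x)$, and estimating as before, gives (\ref{locD}).

The third consequence controls large fluctuations. Let $\pi$ be a probability measure on pairs of points of ${\mathbb R}^3$, with $R^2=\int|y-y'|^2d\pi$ finite. Put $S=\int|\phi(y)-\phi(y')|^2d\pi$. Then for integers $n\ge0$ and for $t\ge\Lambda^2$,
\beq
\label{mom}
\av{S\,\min(S,t)^n}\le C_n\left(\Lambda^{2n+2}+\E R^2t^n\right).
\eeq
Indeed, let $m=tS/(t+S)$. It lies between $\frac12\min(S,t)$ and $\min(S,t)$, and $S\,dm/dS\le m$. Apply (\ref{locD}) with $c=m^n\,\overline{(\phi(y)-\phi(y'))}$ and integrate over $\pi$. The gradient of $\phi(y)-\phi(y')$ on $M$ has length at most $C\Lambda^{3/2}$. Hence $\|\db S\|\le C\Lambda^{3/2}S^{1/2}$, and $\int\|\db c\|\,d\pi\le C(n+1)\Lambda^{3/2}m^n$. For $A_n=\av{Sm^n}$ and $A_{-1}=1$ we obtain
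\[
A_n\le C(n+1)\Lambda^2A_{n-1}+CR\,(\E t^nA_n)^{1/2}.
\]
Thus $A_n\le C(n+1)\Lambda^2A_{n-1}+C\E R^2t^n$, and (\ref{mom}) follows by induction. Note that (\ref{grad}), (\ref{locD}) and (\ref{mom}) were derived with $X=0$, and make no reference to $W$.

We now consider renormalizable superpotentials and prove (A). The difficulty is that the mass matrix $W''$ can grow without bound along a flat direction, so that the direction of $W'$ turns arbitrarily fast nearby. Nevertheless, for every $r>0$ there is a smooth map $u:{\mathbb C}^N\to{\mathbb C}^N$ with
\beq
\label{u}
|u|\le1\,,\qquad |\db u|\le C/r\,,\qquad
{\rm Re}\;u\cdot W'\ \ge\ \delta-\tfrac12\lambda r^2\,.
\eeq
If the last bound is not positive, take $u=0$. Otherwise, let $a_n$ be points in the closed ball of radius $r$ about $a$, and let $\bar a=\sum t_na_n$ be a convex combination. Since $W'$ is quadratic,
\[
\sum_n t_nW'(a_n)=W'(\bar a)+\tfrac12\sum_n t_nW'''(a_n-\bar a,a_n-\bar a)\,.
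\]
The last term has length at most $\frac12\lambda r^2$. So the convex hull of the values of $W'$ on the ball stays at distance at least $\delta-\frac12\lambda r^2$ from the origin. Let $w(a)$ be its point nearest to the origin, which is continuous in $a$. The unit vector $u_0(a)=w(a)^*/|w(a)|$ satisfies the last inequality of (\ref{u}) throughout the ball. Averaging $u_0$ with a smooth nonnegative bump of radius $r$ gives $u$. The mass matrix has dropped out of (\ref{u}).

Take a state with $\E\le\eta\le\Lambda^4$. Set $u_x=u(b(x))$ and $X=k*u_x$, the convolution being in $x$. Then $X$ contains only momenta $|{\bf p}|\le\mu$, and
\beq
\label{Xbounds}
|X(x)|\le C\,,\quad\|X\|^2\le V\,,\quad
\|\db u_x\|\le\frac{C\mu^{3/2}}r\,,\quad\|\db X\|_1\le\frac{CV\mu^3}r\,.
\eeq
For $n\ge1$, let $\phi_n$ contain the modes in the shell $2^n\mu<|{\bf p}|\le2^{n+1}\mu$. Define
\[
\phi_<=\phi_{\le4\mu}\,,\qquad\phi_>=\sum_{n\ge2}\phi_n\,,\qquad\tilde\phi=\phi_>+2\phi_1\,.
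\]
Products of $\phi_>$ with $\phi_{\le2\mu}$ are annihilated by convolution with $k$. We therefore have the exact identity
\beq
\label{split}
\begin{split}
k*W'(\phi)&=W'(b)+T+\tfrac12\,k*W'''(\phi_>,\tilde\phi)\,,\\
T&=\tfrac12\left[k*W'''(\phi_<,\phi_<)-W'''(b,b)\right].
\end{split}
\eeq

The low momentum term can be written
\[
T(0)=\tfrac14\int d^3y\,d^3y'\,k(y)k(y')\,W'''\big(\phi_<(y)-\phi_<(y'),\,\phi_<(y)-\phi_<(y')\big)\,.
\]
Translation invariance gives $\av{|\phi_<(y)-\phi_<(y')|^2}\le|y-y'|^2\av{|\nabla\phi_<|^2}$. So by (\ref{grad}),
\beq
\label{low}
\av{|T|}\le C\lambda\,(\mu^2+\eta/\mu^2)\,.
\eeq

The high momentum term is cancelled by choosing
\[
Y_j=\tfrac12\,\partial_j\Delta^{-1}P_>W'''(X,\tilde\phi)\,,
\]
where $P_>$ projects on $4\mu<|{\bf p}|\le\Lambda$. An integration by parts shows that $\sum_j(Y_j,\partial_j\phi)=-\frac12(X,W'''(\phi_>,\tilde\phi))$. Hence
\beq
\label{cancel}
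(X,W'(\phi))+\sum_j(Y_j,\partial_j\phi)=\int d^3x\;u_x\cdot\big(W'(b(x))+T(x)\big)\,.
\eeq

To estimate $Y_j$, let $h$ be any function with momenta $|{\bf p}|\le\mu$. The momenta of $h\phi_n$ lie between $2^{n-1}\mu$ and $2^{n+2}\mu$, so that at most three values of $n$ contribute at any momentum. Thus
\beq
\label{shell}
\|\partial_j\Delta^{-1}P_>(h\tilde\phi)\|^2\le C\sum_n(2^n\mu)^{-2}\|h\phi_n\|^2\,.
\eeq
Let $\Xi=\lambda^2\sum_n(2^n\mu)^{-2}\|\phi_n\|^2$. By (\ref{grad}), $\av{\|\phi_n\|^2}\le CV(2^n\mu)^{-2}((2^n\mu)^4+\eta)$. There are at most $\log_2(\Lambda/\mu)$ shells, and so
\beq
\av{\Xi}\le CVs^2\,,\qquad s^2\equiv\lambda^2\left(\log\frac{2\Lambda}\mu+\frac\eta{\mu^4}\right).
\eeq
Using (\ref{shell}) with $h$ a component of $X$ gives $\|Y_j\|^2\le C\,\Xi$.

Since $\tilde\phi$ is holomorphic, $\db$ acts in $Y_j$ only on $u_x$. We use (\ref{shell}) with $h=k(\cdot-x)$, together with $\int d^3x\,\|k(\cdot-x)\phi_n\|^2=\|k\|^2\|\phi_n\|^2$, and find
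\[
\|\db Y_j\|_1\le\frac{C\lambda\mu^{3/2}}r\int d^3x
\Big(\sum_n(2^n\mu)^{-2}\|k(\cdot-x)\phi_n\|^2\Big)^{1/2}
\le\frac{C\mu^3}r\,(V\Xi)^{1/2}.
\]
Now insert (\ref{cancel}) into (\ref{ward}), take the real part, and divide by $V$. With (\ref{u}), (\ref{Xbounds}) and (\ref{low}), the result is
\beq
\label{master}
\delta\le\sqrt{\eta\,(1+Cs^2)}+\frac{\lambda r^2}2+\frac{C\mu^3(1+s)}r
+C\lambda\Big(\mu^2+\frac\eta{\mu^2}\Big)\,.
\eeq

It remains to choose the scales. Put
\[
\nu=\min(1,\lambda^{1/3})\,,\qquad\mu^2=\nu\sqrt\eta\,,\qquad r^3=\mu^3(1+s)/\lambda\,.
\]
This is allowed once $L\ge1/\mu$. Then $\lambda^2\le s^2\le\lambda^2\log(2\Lambda^4/\eta)+2\lambda^2/\nu^2$, and (\ref{master}) becomes
\[
\delta/\sqrt\eta\le(1+Cs^2)^{1/2}+C\lambda^{1/3}\nu\,(1+s)^{2/3}+C\lambda/\nu\,.
\]
For $\lambda\le1$ the right side is at most $(1+Cs^2)^{1/2}(1+C\lambda^{2/3})$. For $\lambda\ge1$ it is at most $Cs$. In both cases
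\beq
\label{final}
\delta^2/\eta\le1+C_0\left(\lambda^{2/3}+\lambda^2\log(2\Lambda^4/\eta)\right),
\eeq
with $C_0$ depending only on $N$ and $\kappa$.

Take $\eta=\delta^2/Z$ with $C_1\ge1$, and let $\ell\ge\log2$ be the logarithm in (\ref{A}). Since $Z\le3C_1e^{3\ell}$, we have $\log(2\Lambda^4/\eta)\le(5+2\log3C_1)\,\ell$. If we choose $C_1>C_0(5+2\log3C_1)$, the right side of (\ref{final}) is smaller than $Z$, which is a contradiction. No state has $\E\le\delta^2/Z$, and (A) is proved.

We next allow vertices of any dimension and prove (B). We use units with $\Lambda=1$, and constants may now depend on $W$ and $\rho$. The left side of (\ref{B}) is bounded, so we may assume $\E\le1$.

The energy alone does not control the high powers of $\phi$ that appear in $W'$, and we must first cut off large fluctuations. Let $w(y)\propto(1+|y|)^{-6}$ have unit integral over ${\mathbb R}^3$, and put $S=\int d^3y\,w(y)|\phi(y)-\phi(0)|^2$. For $t\ge1$, eq.~(\ref{mom}) with $n=d$ gives
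\beq
\label{tail}
{\rm Prob}\,(S\ge t)\le C\,(t^{-d-1}+\E/t)\,.
\eeq
The function $\phi-\phi(0)$ is unchanged by convolution with a fixed Schwartz function whose Fourier transform equals one on the unit ball. The Schwarz inequality then gives
\beq
\label{point}
|\phi(y)-\phi(0)|^2\le C\,(1+|y|)^6S\,.
\eeq

Let $0\le\tau\le1$ be a fixed smooth function, equal to one on $[0,1]$ and zero on $[2,\infty)$, and set
\[
c=\tau(S/t)\,\rho(b)\,\overline{W'(b)}\,.
\]
This is supported in the set ${\cal A}$ where $S\le2t$ and $b\in{\rm supp}\,\rho$. The gradient of $b$ on $M$ has length at most $C\mu^{3/2}$, and $\|\db S\|\le CS^{1/2}$. Therefore
\beq
\label{dc}
\|\db c\|\le C\,\big(\mu^{3/2}+{\bf 1}_{S\ge t}\big)\,{\bf 1}_{\cal A}\,.
\eeq
In place of (\ref{split}) we use
\beq
\label{taylor}
W'(b)=(k*W'(\phi))(0)-\int d^3y\,d^3y'\,k(y)k(y')\,B(y)\,(\phi(y)-\phi(y'))\,,
\eeq
where $B(y)=\int_0^1dv\,W''\big(b+v(\phi(y)-b)\big)$ is holomorphic on $M$.

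To bound $B$, define
\[
S_y=\frac{\int d^3y'\,|k(y')|\,|\phi(y)-\phi(y')|^2}{\int d^3y'\,|k(y')|}\,.
\]
Since $\int|k|$ does not depend on $\mu$, we have $|\phi(y)-b|^2\le CS_y$. On ${\cal A}$ it follows that $|B(y)|\le C(1+S_y^d)$, and by (\ref{point}) that $S_y\le t_y\equiv C_\mu t(1+|y|)^6$. We apply (\ref{mom}) to $S_y$, with $n=d-1$, threshold $t_y$ and $R^2\le C_\mu(1+|y|)^2$. This gives
\beq
\label{Bbounds}
\sup_{\cal A}|B(y)|\le Ct_y^d\,,\qquad
\av{{\bf 1}_{\cal A}|B(y)|}\le C+C_\mu\E\,t^d(1+|y|)^{6d}\,.
\eeq
The important point is that the first term in the second bound is independent of $\mu$.

Now multiply (\ref{taylor}) by $c$. Estimate the first term with (\ref{locW}), and the second with (\ref{locD}) applied to $cB(y)$, for which $\db(cB)=(\db c)B$. We use the second bound in (\ref{Bbounds}) with the $\mu^{3/2}$ term of (\ref{dc}), and the first bound everywhere else. All integrals over $y$ and $y'$ converge, since $k$ decreases rapidly. Removing the factor $\tau$ from $\av{c\cdot W'(b)}$ costs at most $C\,{\rm Prob}\,(S\ge t)$. Altogether,
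\[
\av{\rho(b)|W'(b)|^2}\le C\mu^{3/2}+C_\mu t^d\left({\rm Prob}\,(S\ge t)+\sqrt\E\right).
\]
By (\ref{tail}), the last term is at most $C_\mu(t^{-1}+t^d\sqrt\E)$. Choosing $t=\E^{-1/(2d+2)}$, or letting $t\to\infty$ if $\E=0$, proves (B).

To prove (C) we must construct states of low energy. Here $K$ is canonical, and constants may depend on $W$, $a$ and $\Lambda$. The index of the full theory may be ill defined because of flat directions, so we first freeze the constant mode at $a$.

Let $\phi'$ denote the modes with ${\bf p}\neq0$. For $0\le\gamma\le1$, consider the supercharges (\ref{Q}) for these modes alone, built from $\cW=\gamma\int W(a+\phi')$. The bounds (\ref{grad}), (\ref{locD}) and (\ref{mom}) hold in this system as well. The operator $\cQ_\gamma=\bar Q_1+\bar Q_1^\dagger$ is a flat Dirac operator plus a smooth potential. It is therefore essentially self-adjoint on smooth compactly supported forms \cite{Chernoff}. We restrict it to translation invariant forms. The supersymmetry algebra says that $\cQ_\gamma^2$ differs from $H$ by a component of the momentum, so on these forms $\cQ_\gamma^2=H$.

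At fixed $L$, eq.~(\ref{grad}) bounds $\int\|\phi'\|^2|\Psi|^2$ by a multiple of the squared graph norm of $\Psi$ for $\cQ_\gamma$. By ellipticity, the graph norm also controls the first derivatives of $\Psi$ on bounded sets. Both bounds are uniform in $\gamma$. By Rellich's theorem, the resolvents $(\cQ_\gamma+i)^{-1}$ all map the unit ball into one compact set.

The resolvents and their adjoints are strongly continuous in $\gamma$, since the $\cQ_\gamma$ depend continuously on $\gamma$ on a common core. If $\gamma_n\to\gamma$ and $\Psi_n\to\Psi$ weakly, then $(\cQ_{\gamma_n}+i)^{-1}\Psi_n$ converges weakly to $(\cQ_\gamma+i)^{-1}\Psi$, and hence in norm by compactness. This shows that the resolvents are norm continuous. The spectrum is thus discrete and continuous in $\gamma$, and the Witten index is constant.\footnote{Deformation arguments of this kind go back to ref.~\cite{Witten}, and were made rigorous for two-dimensional Wess-Zumino models in ref.~\cite{JLW}.} At $\gamma=0$ we have free oscillators of nonzero frequency, with a unique zero energy state. It follows that at $\gamma=1$ there is a normalized translation invariant form $\Omega$ with $\cQ_1\Omega=0$. It is smooth by elliptic regularity.

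The normalized cutoffs $\Omega_n\propto\tau(\|\phi'\|^2/n^2)\,\Omega$ are states in our sense, and their energy is $O(n^{-2})$. Apply (\ref{mom}) to them with $\pi$ a point mass, and let $n\to\infty$ and then $t\to\infty$. All moments of $\phi'(y)-\phi'(y')$ in $\Omega$ are then bounded uniformly in $y$, $y'$ and $L$. Averaging over $y'$ in the box, the same is true of the moments of $\phi'(y)$. By dominated convergence, (\ref{locD}) holds in $\Omega$ with $\E=0$ for every polynomial $c$.

We use this to control the fluctuation of the $F$-term,
\[
U\equiv\frac1V\int d^3y\,\big(W'(a+\phi'(y))-W'(a)\big)
=\frac1{V^2}\int d^3y\,d^3y'\,B(y)\,(\phi'(y)-\phi'(y'))\,.
\]
The integrals are over the box, and now $B(y)=\int_0^1dv\,W''(a+v\phi'(y))$. Apply (\ref{locD}) with $c=\bar UB(y)$. Since $\|\db\bar U\|\le CV^{-1}\|W''(a+\phi')\|$, the moment bounds give
\beq
\label{U}
\av{|U|^2}\le C\sup_y\av{|B(y)|\,\|\db\bar U\|}\le CV^{-1/2}.
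\eeq

We now restore the constant mode, writing $\phi=a+V^{-1/2}z+\phi'$. Take the trial state $\Omega_n\otimes f(z)$, where $f$ is a fixed normalized smooth radial function of compact support, and $n$ is as large as we please for each $L$. The full supercharge is the sum of three terms. The first is the supercharge of the frozen system, whose contribution vanishes as $n\to\infty$. The second is the derivative with respect to $\bar z$, which is $O(1)$ on $f$. The third is $\epsilon_{\alpha\beta}\psi^{I\beta}F_I$, where
\[
F=P_\Lambda\big[W'(\phi)-W'(a+\phi')\big]+W'(a)+U
\]
and $P_\Lambda$ projects on $M$. This term alone would give the energy $\av{\|F\|^2}$. The bracket has mean square norm $O(1)$, since $\phi-a-\phi'=O(V^{-1/2})$ and the moments of $\phi'$ are bounded. The triangle inequality and (\ref{U}) now give
\beq
\sqrt\E=|W'(a)|+O(V^{-1/4})\,.
\eeq
Clearly $\av\phi=a$. Finally, $b-a=V^{-1/2}z+(k*\phi')(0)$. Summing (\ref{grad}) over the dyadic shells below $\mu$ gives $\av{|k*\phi'|^2}\le C\mu^2+CL^2\E_n$, where $\E_n$ is the energy density of $\Omega_n$. The last term is below $1/V$ for large $n$. This completes the proof of (C).

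We add a few remarks on the scope of these results.

First, we do not claim that the terms (\ref{anomaly}) are absent, and we make no statement about individual graphs. The calculations of refs.~\cite{twoloop,threeloop} concern chiral vertex functions as the external momenta tend to zero. We have shown that, whatever these functions are, the position of a supersymmetric vacuum is fixed by the bare superpotential. Massive fields needed no separate treatment, since the mass matrix appears in neither (\ref{mom}) nor (\ref{master}).

Second, the logarithm in (\ref{A}) counts the shells between the supersymmetry breaking scale and the cutoff. It has the form of the one-loop wave function renormalization, but here it bounds the full effect at any coupling. We do not expect the power $\lambda^{2/3}$ to be optimal. The bound weakens logarithmically as $\Lambda\to\infty$ at fixed bare parameters, and we have not attempted a continuum limit.

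Third, when $W$ has degree four or more and no critical point, (B) shows that the energy density can vanish only if the block field escapes to infinity. We have not excluded this possibility, which ref.~\cite{PR} sets aside by assumption. For renormalizable $W$ with $\inf|W'|>0$, it is excluded by (A).

Finally, we have proved (C) only for canonical $K$. We have not treated $D$-terms with supercovariant derivatives in the bare action, nor gauge fields. In gauge theories nonperturbative superpotentials are known to arise, so no result of this generality should be expected.

In summary, in Wess-Zumino models with an ultraviolet cutoff, the infrared modes cannot produce a supersymmetric vacuum anywhere but at a critical point of the bare superpotential. With canonical kinetic terms they also cannot remove one. In renormalizable models they cannot restore broken supersymmetry, even along a flat direction, and the vacuum energy density stays above the bound (\ref{A}).

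\end{document}
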